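\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Projective homotopy fibre bundles\\ not homotopic to submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A proper holomorphic map $g\colon X\rightarrow B$ of connected
complex manifolds is called a homotopy fibre bundle if $B$ is covered
by open sets $W$ such that every fibre over $W$ includes into
$g^{-1}(W)$ by a homotopy equivalence. Submersions have this property.
Fern\'andez de Bobadilla and Koll\'ar~\cite{fk} conjectured that,
among projective morphisms to a disc, no other maps have it. This was
recently disproved by Corr\^ea, Koll\'ar, Schreieder and
Wang~\cite{cksw}. It remains to understand how far a homotopy fibre
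bundle can be from a submersion.

Over a curve the difference disappears after a homotopy. More
precisely, if $\dim B=1$ and the fibres are simply connected of
complex dimension at least $3$, then $g$ is homotopic to the
projection of a $C^{\infty}$ fibre bundle. This is proved in
\cite[Section 3]{cksw}, using the theorems of Smale and Cerf, and that
section ends by asking to what extent the result holds for targets of
higher dimension. The basic form of the question is:

\medskip\noindent
{\bf Problem 1.} {\sl Let $g\colon X\rightarrow B$ be a holomorphic
homotopy fibre bundle with simply connected fibres of complex
dimension at least $3$. Is $g$ homotopic to a proper $C^{\infty}$
submersion?}
\medskip

The case of Albanese maps has its own history. Koll\'ar and
Pardon~\cite{kp} asked whether such a map must be a differentiable
fibre bundle when the induced infinite covering of $X$ has finite
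homotopy type. The examples in \cite{cksw} show that it need not be
one. Those varieties do, however, fibre smoothly over their Albanese
tori by means of other maps. They therefore leave open the following
version of the question, which involves only the underlying manifold:

\medskip\noindent
{\bf Problem 2.} {\sl Suppose that the Albanese map of a smooth
projective variety $X$ is a homotopy fibre bundle with simply
connected fibres. Does $X$, or some finite covering of it, fibre
smoothly over the real torus of dimension $b_1(X)$?}
\medskip

\noindent
By Tischler's argument~\cite{ti}, this asks for $b_1(X)$ closed real
one--forms which are linearly independent at every point. There are
projective varieties that satisfy strong homological conditions for
fibring and yet have no closed one--form without zeros~\cite{cksw2}.
That cannot happen here: if $b_1(X)>0$ and $\dim X\geq 3$, then the
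varieties in Problem 2 fibre over the circle by Farrell's
theorem~\cite{fa}.

We shall answer both problems in the negative, over every projective
base of dimension at least $4$. Our varieties are made from the
degeneration of bielliptic surfaces found by Corr\^ea and
Koll\'ar~\cite{ck}, by the blowing up device of \cite{cksw}. What is
new is that twisting this construction by an ample line bundle on the
base violates the relation $p_k=e^2$, which holds for oriented vector
bundles of rank $2k$. Such relations were used by Ebert and
Randal--Williams~\cite{er,rw} to distinguish block bundles from smooth
bundles. The idea that the vertical Euler class depends only on the
underlying fibration is also known, see \cite{hllr}. We prove the form
of it that we need.

The argument does not decide either problem for bases of complex
dimension $2$ or $3$. Nor does it exclude topological fibre bundles,
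for which these relations are known to fail \cite{we,gr}.

\begin{thm}
Let $B$ be a connected smooth complex projective variety of dimension
$b\geq 4$. Then there are a smooth projective variety $X$ and a flat
morphism $g\colon X\rightarrow B$, whose general fibre is a rational
fourfold, such that:

(i) $g$ is a homotopy fibre bundle with simply connected fibres,

(ii) $g$ is not homotopic to a $C^{\infty}$ submersion, for any smooth
structure on the topological manifold $X$,

(iii) if $k\geq 4$ and $b\geq 2k+2$, then (i) and (ii) also hold for
$X\times\CP^{k-4}\rightarrow B$, whose fibres have dimension $k$, and

(iv) if $B$ is an abelian variety, then $g$ is the Albanese map, and
no finite covering of $X$ fibres smoothly over the torus of real
dimension $2b$.
\end{thm}

\begin{proof}
Choose an ample line bundle $M$ on $B$ and a section $s$ of $M^6$
whose zero divisor $T$ is smooth. Being ample, $T$ is connected. Take
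a smooth plane cubic and two points on it whose difference has order
$6$. Let $R$ be the blowup of $\CP^2$ at these points, let $\eta$ be
the line bundle given by the difference of the two exceptional curves,
and let $E\subset R$ be the strict transform of the cubic. Then
$E^2=7$, and $\eta\vert_E$ has order $6$. We fix a trivialization of
$\eta^6\vert_E$.

Put $N=M\otimes\eta$ on $B\times R$, and let $P$ be the bundle of
lines in $\OO\oplus N^2\oplus N^3$, with homogeneous fibre coordinates
$(z:x:y)$. Over $B\times E$ we can regard $s$ as a section of $N^6$,
and define $V\subset P\vert_{B\times E}$ by
$$
y^2z=x^3+sz^3\ .
$$
This is a smooth subvariety of codimension $2$ in $P$. The projection
$V\rightarrow B$ is a submersion except along
$C_0=\{x=y=s=0\}\cong T\times E$. We take $X$ to be the blowup of $P$
along $V$, and $g$ to be its projection to $B$. Over $B\setminus T$
the fibres are blowups of a $\CP^2$--bundle over $R$, and are
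rational.

All critical points of $g$ lie over $C_0$. Near a point of $C_0$,
trivialize $M$ and $\eta$, the latter compatibly with the chosen
trivialization of $\eta^6\vert_E$. Take coordinates
$(\tau_1,\ldots,\tau_{b-1},s)$ on $B$ and $(\rho,w)$ on $R$, with
$E=\{w=0\}$, and set $z=1$. The ideal of $V$ is generated by $w$ and
$y^2-x^3-s$. In the chart of the blowup where the second function
generates this ideal, $g$ is a coordinate projection. The other chart
has coordinates $\tau_i,\rho,x,y,w$ and $v=(y^2-x^3-s)/w$, and there
$g$ is given by the $\tau_i$ and by
\begin{equation}\label{local}
s=y^2-x^3-vw\ .
\end{equation}
Thus $g$ is flat, and its critical set is the connected submanifold
$C=\{x=y=v=w=0\}$ of codimension $4$, which maps isomorphically onto
$C_0$.

To prove (i), consider first $V\rightarrow B$. Locally on $B$, this is
pulled back by the function $s$ from the one--parameter family of
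\cite[Example 4]{ck}. The vanishing cycles of that family form a local
system on $E$, whose fibre is the group $H^1\cong\Z^2$ of the affine
curve $y^2=x^3+1$. Its monodromy group is generated by the map
$\gamma$ induced by $(x,y)\mapsto(\zeta^2x,\zeta^3y)$, where $\zeta$
is a primitive sixth root of unity. Since $\gamma^2-\gamma+1=0$, the
map $\gamma-1$ is invertible over $\Z$. It also induces zero on the
cohomology of the local system, because $\pi_1(E)$ is abelian. This
cohomology therefore vanishes, and the higher direct images of $\Z$
under $V\rightarrow B$ are locally constant. For open sets
$W\subset B$ we have the natural decomposition
\begin{equation}\label{blow}
H^i(g^{-1}(W),\Z)=H^i(P\vert_W,\Z)\oplus H^{i-2}(V\vert_W,\Z)\ ,
\end{equation}
so the sheaves $R^ig_*\Z$ are locally constant as well.

Let $W$ be a coordinate ball. By the Leray spectral sequence, the
inclusion of any fibre over $W$ into $g^{-1}(W)$ is an isomorphism on
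integral cohomology. The manifold $g^{-1}(W)$ is simply connected, as
it is a blowup of a $\CP^2$--bundle over $W\times R$. Every fibre is a
retract of such a manifold, for $W$ small, and so is simply connected
too. Whitehead's theorem now gives (i). As the balls $W$ form a basis
of the topology, $g$ is a quasifibration by \cite[Satz 2.2]{dt}. In
other words, each fibre maps by a weak equivalence to the homotopy
fibre of $g$.

From now on cohomology has rational coefficients. We next calculate
the Chern classes $c_i$ of the virtual bundle $TX-g^*TB$. Write $m$
for $c_1(M)$ and its pullbacks, and $\eps\in H^2(C)$ for the first
Chern class of $\OO_R(E)$. Then $\eps^2=0$, and
\begin{equation}\label{numbers}
\int_C m^b=0\ ,\ \ \ \int_C m^{b-1}\eps=42\int_B m^b>0\ .
\end{equation}
The normal bundle $\nu$ of $C$ in $X$ has a filtration with three
quotients. These are the normal bundle $N^2\oplus N^3$ of $C_0$ in
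$V$, the normal bundle $\OO(E)$ of the exceptional divisor, and the
tangent bundle $N^6\otimes\OO(-E)$ along the ruling of that divisor.
They correspond to the coordinates $(x,y)$, $w$ and $v$ respectively.
Since $\eta\vert_E$ is torsion, the Chern roots of $\nu$ are $2m$,
$3m$, $\eps$ and $6m-\eps$. In particular, the class $[C]\in H^8(X)$
satisfies
\begin{equation}\label{self}
[C]\vert_C=36m^3\eps\ .
\end{equation}
The tangent bundle of $E$ is trivial, and the normal bundle of $T$ is
$M^6$. Hence the total Chern class of $TX-g^*TB$ restricts on $C$ to
\begin{equation}\label{total}
\frac{(1+2m)(1+3m)(1+\eps)(1+6m-\eps)}{1+6m}\ ,
\end{equation}
which gives
\begin{equation}\label{low}
c_1\vert_C=5m\ ,\ \ c_2\vert_C=6m^2+6m\eps\ ,\ \
c_3\vert_C=-6m^2\eps\ ,\ \ c_4\vert_C=72m^3\eps\ .
\end{equation}

The higher Chern classes can be found on $X$ itself. Let
$\pi\colon Q\rightarrow X$ be the bundle of lines in $g^*\Omega^1_B$,
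and put $\xi=c_1(\OO_Q(1))$. The bundle
$F=\pi^*\Omega^1_X\otimes\OO_Q(1)$ has rank $b+4$. By the definition
of Segre classes, for $j\geq 1$ we have
$$
\pi_*(\xi^{j-1}c_{b+4}(F))=c_{4+j}(\Omega^1_X-g^*\Omega^1_B)
=(-1)^jc_{4+j}\ .
$$
Pulling back covectors by $g$ defines a section of $F$. It vanishes
exactly on the copy of $C$ given by the conormal line of $T$, on which
$\xi=6m$. By \eqref{local}, its value at the line spanned by
$ds+\sum\lambda_id\tau_i$ is
$$
\sum_i\lambda_i\,d\tau_i+2y\,dy-3x^2\,dx-v\,dw-w\,dv\ .
$$
Its zero scheme $Z$ is therefore a local complete intersection of
codimension $b+3$, with multiplicity $2$ along $C$. The normal bundle
of $Z$ is the subbundle of $F\vert_Z$ spanned by the $d\tau_i$, $dx$,
$dy$, $dv$ and $dw$. On $C$ the quotient line bundle is
$\Omega^1_E\otimes\OO_Q(1)$, with first Chern class $6m$. The excess
intersection formula \cite[Theorem 6.3 and Proposition 14.1]{fu} says
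that $c_{b+4}(F)$ is dual to the cap product of this class with the
fundamental cycle of $Z$. We obtain
\begin{equation}\label{high}
c_{4+j}=2(-6m)^j[C]\ \ \ \text{for all}\ j\geq 1\ .
\end{equation}

We also have to identify the Euler class that a submersion homotopic
to $g$ would have along its fibres. A smooth fibre of
$V\rightarrow B$ is a bundle of elliptic curves over $E$ with
monodromy of order $6$. Its cohomology is generated by $H^*(E)$ and
the hyperplane class, which extend to $V$. The cohomology of a fibre
of $P\rightarrow B$ extends to $P$. By \eqref{blow} and (i), there are
thus homogeneous classes $\alpha_i\in H^*(X)$ which restrict to a
basis of the cohomology of every fibre of $g$. By the Leray--Hirsch
argument, they are a basis of $H=H^*(X)$ as a module over $A=H^*(B)$.

Let $g_!\colon H\rightarrow A$ be the Gysin map. Modulo the nilpotent
ideal $H^{>0}(B)$, the matrix $g_!(\alpha_i\alpha_j)$ is the
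intersection matrix of a smooth fibre. The pairing defined by $g_!$
is therefore perfect over $A$, and there is a unique
$\Delta\in H\otimes_AH$ such that
\begin{equation}\label{delta}
(g_!\otimes 1)((\alpha\otimes 1)\Delta)=\alpha
\ \ \ \text{for all}\ \alpha\in H\ .
\end{equation}
Let $e\in H^8(X)$ be the image of $\Delta$ under multiplication.

We claim the following. Give $X$ any smooth structure, and let $f$ be
a submersion homotopic to $g$; or give $X$ its usual structure, and
let $f=g$. If $U$ is the set of regular points of $f$, then
$e\vert_U$ is the Euler class of the bundle $\ker(df)$ on $U$,
oriented by means of $X$ and $B$.

In both cases $f^*=g^*$ and $f_!=g_!$. Moreover, the $\alpha_i$
restrict to a basis on each fibre of $f$, since these fibres are
equivalent over $X$ to the homotopy fibre of $g$. Form the fibre
product $Y=X\times_BU$, using $f$ on both factors. As $f\vert_U$ is a
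submersion, $Y$ is an oriented manifold. The projection
$q\colon Y\rightarrow U$ is proper, and its fibres are fibres of $f$.
Proper base change and the Leray--Hirsch argument give
$$
H^*(Y)=H\otimes_AH^*(U)\ .
$$
Because the fibre product is transverse, $q_!$ corresponds to
$g_!\otimes 1$. The diagonal $\delta\colon U\rightarrow Y$ is a
section of $q$ with normal bundle $\ker(df)$, and its class satisfies
$$
q_!((\alpha\otimes 1)\,\delta_!(1))=\alpha\vert_U
\ \ \ \text{for all}\ \alpha\in H\ .
$$
Comparing with \eqref{delta} and using perfectness again, we see that
$\delta_!(1)$ is the image of $\Delta$ in $H^*(Y)$. Applying
$\delta^*$ proves the claim.

For $f=g$, the claim says that $e$ and $c_4$ agree on $X\setminus C$.
As $C$ is connected and has real codimension $8$, it follows that
\begin{equation}\label{euler}
e=c_4+r[C]
\end{equation}
for some $r\in\Q$. We shall not need the value of $r$.

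Suppose now that (ii) fails, and let $f$ be a submersion homotopic to
$g$. Then $\ker(df)$ is an oriented bundle of rank $8$ on all of $X$,
with Euler class $e$. Rational Pontryagin classes of manifolds are
topological invariants~\cite{no}, so the classes $p_i$ of $\ker(df)$
are those of $TX-g^*TB$, whichever smooth structure is used. From
\eqref{low} and \eqref{high} we find
\begin{alignat*}{1}
p_4-c_4^2 &= -2c_3c_5+2c_2c_6-2c_1c_7+2c_8\\
&= 4(6mc_3+36m^2c_2+216m^3c_1+1296m^4)[C]\\
&= \iota_!(720m^3\eps+10368m^4)\ ,
\end{alignat*}
where $\iota$ is the inclusion of $C$. Equations \eqref{self},
\eqref{low} and \eqref{euler} give
$$
e^2-c_4^2=\iota_!((144r+36r^2)m^3\eps)\ .
$$
Subtracting, and using \eqref{numbers}, we arrive at
$$
\int_X(p_4-e^2)\,m^{b-4}=1512\,(24-(r+2)^2)\int_Bm^b\ .
$$
The right hand side is not zero, because $24$ is not the square of a
rational number. This contradicts $p_4=e^2$, and proves (ii).

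Property (i) passes to $X\times\CP^{k-4}\rightarrow B$. A submersion
homotopic to this map would have a vertical bundle of real rank $2k$,
and hence with $p_{k+1}=0$. By the Chern roots in \eqref{total}, the
total Pontryagin class of that bundle would restrict on
$C\times\{\text{point}\}$ to
$$
(1+4m^2)(1+9m^2)\left(1-\frac{12m\eps}{1+36m^2}\right)\ .
$$
The term corresponding to $p_{k+1}$ is
$-10368\,(-36)^{k-2}m^{2k+1}\eps$. By \eqref{numbers} it is not zero
when $b\geq 2k+2$. This proves (iii).

Finally, let $B$ be an abelian variety. By (i), $g$ has connected
fibres and is an isomorphism on fundamental groups, so it is the
Albanese map. A connected finite covering of $X$ is pulled back from
an isogeny onto $B$, and arises by our construction from the pullbacks
of $M$ and $s$. It is therefore enough to consider $X$ itself. Suppose
that $X$ fibres smoothly over a torus of real dimension $2b$. After
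lifting to a finite covering of the torus, we may assume that the
fibres are connected. The induced map $\Z^{2b}\rightarrow\Z^{2b}$ of
fundamental groups is then onto, and hence an isomorphism. Composing
with a suitable linear diffeomorphism of the torus onto $B$, we obtain
a submersion which induces the same map on $\pi_1$ as $g$. Since $B$
is aspherical, it is homotopic to $g$, contrary to (ii).
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{10}

\bibitem{ck} M.~Corr\^ea and J.~Koll\'ar, {\em Homology fiber bundles
of varieties, that are not topological fiber bundles}, preprint
(2026), arXiv:2607.05603.

\bibitem{cksw} M.~Corr\^ea, J.~Koll\'ar, S.~Schreieder and B.~Wang,
{\em Invisible singularities in complex algebraic geometry}, preprint
(2026), arXiv:2608.10973.

\bibitem{cksw2} M.~Corr\^ea, J.~Koll\'ar, S.~Schreieder and B.~Wang,
{\em The topology of K\"ahler manifolds and $1$--forms without zeros},
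preprint (2026), arXiv:2610.04314.

\bibitem{dt} A.~Dold and R.~Thom, {\em Quasifaserungen und unendliche
symmetrische Produkte}, Ann. of Math. {\bf 67} (1958), 239--281.

\bibitem{er} J.~Ebert and O.~Randal--Williams, {\em Generalised
Miller--Morita--Mumford classes for block bundles and topological
bundles}, Algebr. Geom. Topol. {\bf 14} (2014), 1181--1204.

\bibitem{fa} F.~T.~Farrell, {\em The obstruction to fibering a
manifold over a circle}, Indiana Univ. Math. J. {\bf 21} (1971),
315--346.

\bibitem{fk} J.~Fern\'andez de Bobadilla and J.~Koll\'ar, {\em
Homotopically trivial deformations}, J. Singul. {\bf 5} (2012),
85--93.

\bibitem{fu} W.~Fulton, {\em Intersection Theory}, second edition,
Springer, Berlin 1998.

\bibitem{gr} S.~Galatius and O.~Randal--Williams, {\em Algebraic
independence of topological Pontryagin classes}, J. reine angew. Math.
{\bf 802} (2023), 287--305.

\bibitem{hllr} F.~Hebestreit, M.~Land, W.~L\"uck and
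O.~Randal--Williams, {\em A vanishing theorem for tautological classes
of aspherical manifolds}, Geom. Topol. {\bf 25} (2021), 47--110.

\bibitem{kp} J.~Koll\'ar and J.~Pardon, {\em Algebraic varieties with
semialgebraic universal cover}, J. Topol. {\bf 5} (2012), 199--212.

\bibitem{no} S.~P.~Novikov, {\em Topological invariance of rational
Pontrjagin classes}, Dokl. Akad. Nauk SSSR {\bf 163} (1965), 298--300.

\bibitem{rw} O.~Randal--Williams, {\em An upper bound for the
pseudoisotopy stable range}, Math. Ann. {\bf 368} (2017), 1081--1094.

\bibitem{ti} D.~Tischler, {\em On fibering certain foliated manifolds
over $S^1$}, Topology {\bf 9} (1970), 153--154.

\bibitem{we} M.~S.~Weiss, {\em Rational Pontryagin classes of
Euclidean fiber bundles}, Geom. Topol. {\bf 25} (2021), 3351--3424.

\end{thebibliography}

\end{document}
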